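# Prudent walk converges to Brownian motion: a short proof without the lace expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heydenreich, Taggi and Torri used the lace expansion to prove that uniform prudent walk in high dimensions, and weakly prudent walk in dimensions $d\ge6$, converge to Brownian motion. We give a short, self-contained proof of their theorem in its full range. An induction on the length shows that the law of the walk is at most $1+\varepsilon$ times the law of two independent walks glued together. A contraction estimate then shows that the gluing is invisible at large scales.

## 1. The result

Let $\Omega_n=\{\pm e_1,\dots,\pm e_d\}^n$. We identify $w=(\xi_1,\dots,\xi_n)\in\Omega_n$ with the path $w(t)=\xi_1+\dots+\xi_t$ in $\mathbb Z^d$. For $s<t$, say that *step $t$ sees time $s$* if $w(s)\in w(t)+\mathbb N_0\,\xi_t$. This depends only on $\xi_{s+1},\dots,\xi_t$. For $\lambda\in[0,1]$ put
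$$
\varphi(w)=\prod_{0\le s<t\le n}\bigl(1-\lambda\mathbf 1\{\text{step $t$ sees time $s$}\}\bigr),\qquad
c_n=\sum_{w\in\Omega_n}\varphi(w),\qquad P_n=\frac{\varphi}{c_n}.
$$
Straight paths have weight 1, so $c_n>0$. Write $E_n$ for expectation under $P_n$. Each $P_n$ is invariant under permutations and sign changes of the coordinates, and $P_1$ is uniform. The case $\lambda=1$ is the *uniform prudent walk*, and $0<\lambda<1$ gives the *weakly prudent walk*.

**Theorem.** *There is an absolute constant $c>0$ with the following property. If $d\ge6$, $\lambda\in[0,1]$ and $\lambda/d<c$, then*
$$K=\lim_{n\to\infty}\frac{E_n|w(n)|^2}{dn}$$
*exists in $(0,\infty)$. Under $P_n$, the process*
$$X_n(t)=\frac{w(\lfloor nt\rfloor)}{\sqrt{Kn}},\qquad 0\le t\le1,$$
*converges in law, in the Skorokhod $J_1$ topology, to standard Brownian motion in $\mathbb R^d$.*

This covers $\lambda=1$ for all large $d$, and every $d\ge6$ for small $\lambda$.

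### Previous work

The theorem is due to Heydenreich, Taggi and Torri [12, Theorems 1.1 and 2.3], and theirs is the only proof I know of. It adapts the lace expansion of Brydges and Spencer [5], which Slade [15] and Hara and Slade [10] had used for the scaling limit of self-avoiding walk. Several of its steps are carried out by reference to [11, 14, 16].

For weakly self-avoiding walk, the analysis of the expansion has been reworked or simplified several times [2, 3, 13, 17]. These proofs still need the expansion and its diagrammatic bounds. As explained in [12, §2.5], the short arguments of [2, 17] do not appear to apply directly to prudent walk. Duminil-Copin and Panis [7], and Duminil-Copin, Markar, Panis and Slade [6], avoid the expansion for self-avoiding walk and other models. They obtain bounds on two-point functions rather than scaling limits.

### What is new

The contribution is the proof. The table compares its ingredients with those of [12].

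| Task | In [12] | Here |
|---|---|---|
| Control the interaction | Lace expansion, with diagrammatic bounds of all orders | One union bound |
| Close the estimates | Three-function bootstrap for the generating function | Induction on $c_mc_n\le(1+\varepsilon)c_{m+n}$ |
| Identify the limit | Fractional derivatives, Tauberian theorems, a further expansion for several times | One $L^2$ contraction |

The only outside tools are textbook facts: Parseval's identity, Lévy's continuity theorem and Kolmogorov's tightness criterion. Section 6 also recovers the prudent bubble condition of [12]. The constant $K$ is determined uniquely by the convergence statement. I do not derive the expression for it in terms of lace-expansion coefficients, and I make no attempt to obtain a good value of $c$.

Several ideas have precedents. Bounding the interaction of two walks by a bubble is classical [4]. A bootstrap that tolerates a small loss in the exponent appears in [6]. Elboim and Kozma [8], following Elboim and Sly, use induction on time and concatenation of independent pieces for once-reinforced walk. Inequality (4) below is an $L^2$ variant of Esseen's concentration inequality [9], and Lemma 5 is in the spirit of Dobrushin's contraction method.

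## 2. Gluing and projection

**Constants.** Since $1.9^{10}>2^9$, we can fix an integer $R\ge1$ with
$$4\cdot1.9^{-5R/2}\le2^{-9R/4}.$$
Put $M=500\cdot3^R$, and fix $\varepsilon>0$ with
$$26\,\varepsilon\le\tfrac1{100},\qquad(1+\varepsilon)^{2M}\le2 .$$
Except in Section 5, $C$ and the constants in $O(\cdot)$ are absolute. They do not depend on $d$, on $\lambda$, or on any length.

**Gluing.** Identify $\Omega_m\times\Omega_n$ with $\Omega_{m+n}$ by concatenation, $w=uu'$. For $1\le i\le m$ and $1\le j\le n$, let $B_{ij}$ be the event that step $m+j$ sees time $m-i$. Then
$$\varphi(uu')=\varphi(u)\varphi(u')\bigl(1-J(u,u')\bigr),\qquad J=1-\prod_{i,j}(1-\lambda\mathbf 1_{B_{ij}})\in[0,1].$$
Let $Q=Q_{m,n}=P_m\otimes P_n$, and write $Q[\cdot]$ for its expectation. We obtain
$$P_{m+n}=\frac{1-J}{Z}\,Q,\qquad Z=Z_{m,n}=\frac{c_{m+n}}{c_mc_n}=1-Q[J].\tag{1}$$
Our induction hypothesis is
$$Z_{m,n}^{-1}\le1+\varepsilon\quad\text{whenever } m+n\le N.\tag{$H_N$}$$
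By (1), it implies the pointwise domination
$$P_{n_0+\dots+n_r}\le(1+\varepsilon)^r\,P_{n_0}\otimes\dots\otimes P_{n_r}\qquad\text{if } n_0+\dots+n_r\le N.\tag{2}$$

**Projection.** Let $b=\lfloor(d-1)/5\rfloor\ge1$, so that $\frac1{10}\le\frac bd\le\frac15$. Define $\Pi:\mathbb Z^d\to\mathbb Z^5$ by
$$(\Pi x)_a=x_{(a-1)b+1}+\dots+x_{ab},\qquad a=1,\dots,5.$$
This map collapses the line $\mathbb Ze_d$ to a point, and it makes our estimates uniform in $d$.

Let $Y\in\mathbb Z^5$ be the image under $\Pi$ of the endpoint of the walk, and let $p_n$ be its law under $P_n$. This law is invariant under permutations and sign changes of the five coordinates. Put
$$v_j=E_{2^j}[Y_1^2],\qquad\text{so that}\qquad v_0=b/d.$$

## 3. The induction

We show that $(H_N)$ forces the walk to spread out almost diffusively. This makes $Q[J]$ small, which gives $(H_{N+1})$.

**Lemma 1.** *Assume $(H_N)$. Then $E_{2^j}[Y_1^4]\le10v_j^2$ if $2^j\le N$, and $1.9\,v_j\le v_{j+1}\le2.1\,v_j$ if $2^{j+1}\le N$.*

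*Proof.* For $j=0$ we have $E_1[Y_1^4]=v_0\le10v_0^2$. Suppose the fourth-moment bound holds for $j$, and that $2^{j+1}\le N$. Under $Q=Q_{2^j,2^j}$, the variable $Y_1$ is a sum of two independent symmetric variables with the same law. Hence
$$Q[Y_1^2]=2v_j,\qquad Q[Y_1^4]=2E_{2^j}[Y_1^4]+6v_j^2\le26v_j^2.\tag{3}$$
The density $\rho=(1-J)/Z$ has mean 1 and lies in $[0,1+\varepsilon]$, so $Q[(\rho-1)^2]\le\varepsilon$. By Cauchy–Schwarz,
$$|v_{j+1}-2v_j|=\bigl|Q[(\rho-1)Y_1^2]\bigr|\le\sqrt{26\varepsilon}\;v_j\le v_j/10 .$$
Finally, $E_{2^{j+1}}[Y_1^4]\le26(1+\varepsilon)v_j^2\le10v_{j+1}^2$. ∎

For simple random walk, the next bound holds with exponent $5/2$. Any exponent above 2 is enough for us, so we can afford to lose a factor 4 every $R$ dyadic scales.

**Lemma 2.** *Assume $(H_N)$. Then $\|p_n\|_2^2\le C(n+1)^{-9/4}$ for $0\le n\le N$.*

*Proof.* For a finitely supported measure $\nu\ge0$ on $\mathbb Z^5$, let $\hat\nu(k)=\sum_x\nu(x)e^{\mathrm ik\cdot x}$. For $t>0$ put
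$$A(\nu,t)=\int_{\mathbb R^5}|\hat\nu(k)|^2e^{-t|k|^2}\,dk=\Bigl(\frac\pi t\Bigr)^{5/2}\sum_{x,y}\nu(x)\nu(y)\,e^{-|x-y|^2/(4t)} .$$
The second expression shows three things:

- $A(\nu,t)$ is increasing in $\nu$;
- $A(\nu,t)\le(\pi/t)^{5/2}$ if $\nu$ is a probability measure;
- $A(\nu,t/2)\le2^{5/2}A(\nu,t)$.

The region $t|k|^2>5$ therefore contributes at most $e^{-5/2}A(\nu,t/2)\le\frac12A(\nu,t)$ to the integral. Consequently
$$A(\nu,t)\le2\int_{t|k|^2\le5}|\hat\nu(k)|^2\,dk.\tag{4}$$

*One change of scale.* Put $t_j=250v_j$. Suppose $M2^j\le n\le N$, and let $q=p_{2^j}$. By symmetry and Lemma 1,
$$E_{2^j}[(k\cdot Y)^2]=v_j|k|^2,\qquad E_{2^j}[(k\cdot Y)^4]\le25|k|^4E_{2^j}[Y_1^4]\le250\,v_j^2|k|^4 .$$
Let $t_j|k|^2\le5$, that is, $v_j|k|^2\le1/50$. The inequalities $1-\frac{x^2}2\le\cos x\le1-\frac{x^2}2+\frac{x^4}{24}$ give $0\le\hat q(k)\le1-v_j|k|^2/4$. Thus
$$\hat q(k)^{2M}\le e^{-3^Rt_j|k|^2}\le e^{-t_{j+R}|k|^2}.$$
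The last step uses Lemma 1, which applies because $2^{j+R}\le M2^j\le N$.

Let $n'=n-M2^j$. By (2), $p_n\le(1+\varepsilon)^M\,p_{n'}*q^{*M}$. Monotonicity of $A$ and (4) now give
$$A(p_n,t_j)\le2A(p_{n'}*q^{*M},t_j)\le4\int_{t_j|k|^2\le5}|\hat p_{n'}|^2\,\hat q^{2M}\,dk\le4A(p_{n'},t_{j+R}).\tag{5}$$

*Iteration.* For $n<M$ the lemma follows from $\|p_n\|_2\le1$. Otherwise choose $s\ge0$ with $M2^{sR}\le n<M2^{(s+1)R}$. Apply (5) successively with $j=0,R,\dots,(s-1)R$. This is allowed because the total length removed is at most $M2^{sR}\le n$. Since $t_{sR}\ge1.9^{sR}t_0$ and $t_0\ge25>\pi$, we get
$$A(p_n,t_0)\le4^s(\pi/t_{sR})^{5/2}\le\bigl(4\cdot1.9^{-5R/2}\bigr)^s\le2^{-9sR/4}\le Cn^{-9/4}.$$
As $t_0\le50$, Parseval's identity on $[-\pi,\pi]^5$ gives $\|p_n\|_2^2\le CA(p_n,t_0)$. ∎

**Lemma 3.** *Assume $(H_N)$ and let $m,n\le N$. Then*
$$Q_{m,n}(B_{ij})\le C\min\{d^{-1},(ij)^{-9/8}\}.$$

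*Proof.* The event depends on three blocks: the last $i$ steps of $u$, the first $j-1$ steps of $u'$, and the $j$th step $\xi$ of $u'$. Apply (2) to $u$ and to $u'$ separately. The joint law of the blocks is then at most $(1+\varepsilon)^3P_i\otimes P_{j-1}\otimes P_1$, so it suffices to bound the probability under this product law.

Let $x$ be the total displacement of the first two blocks. Then
$$B_{ij}=\bigl\{x\in\{-\xi,-2\xi,\dots\}\bigr\}.$$
Given $x$, at most one value of $\xi$ qualifies, so the probability is at most $1/(2d)$.

By symmetry, the probability is also unchanged if we condition on $\xi=e_d$. The event then forces $\Pi x=0$, which has probability
$$(p_i*p_{j-1})(0)\le\|p_i\|_2\,\|p_{j-1}\|_2\le C(ij)^{-9/8}.\qquad∎$$

**Proposition 4.** *There is an absolute constant $c>0$ such that, if $\lambda/d<c$, then $(H_N)$ holds for every $N$.*

*Proof.* We have $Z_{m,n}=1$ if $m=0$ or $n=0$, so $(H_1)$ holds. Assume $(H_N)$, and let $m+n=N+1$ with $m,n\ge1$. Then $m,n\le N$, so Lemma 3 applies. Using $J\le\lambda\sum_{i,j}\mathbf 1_{B_{ij}}$ and $\min\{x,y\}\le x^{1/10}y^{9/10}$, we find
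$$1-Z_{m,n}=Q[J]\le C\lambda\,d^{-1/10}\sum_{i,j\ge1}(ij)^{-81/80}\le C(\lambda/d)^{1/10}.$$
For small enough $c$, independent of $N$, this is at most $\varepsilon/(1+\varepsilon)$. This gives $(H_{N+1})$. ∎

From now on we assume $\lambda/d<c$. Then (2) and Lemmas 1–3 hold for all lengths, and always $Q[J]\le\varepsilon$.

## 4. The gluing is invisible at large scales

Let $0<\kappa\le1$. Call a function $F$ on $\Omega_n$ *$\kappa$-slow* if
$$F(w)=\exp\Bigl(\mathrm i\sum_{t=1}^nf_t(\xi_t)\Bigr)\quad\text{for some real functions } f_t \text{ with } |f_t|\le\kappa .$$
Then $|F|=1$ and $|F-1|\le\kappa n$. Wherever we cut the walk, $F$ factorises as $F(uu')=F_1(u)F_2(u')$, with both factors $\kappa$-slow.

Fix an integer $L\ge1$ and put
$$\eta=\kappa L+L^{-1/16}.$$
For a walk shorter than $L$, its "first $L$ steps" and "last $L$ steps" both mean the whole walk. Define $J_L$ like $J$, but keeping only the factors with $i,j\le L$. Thus $J_L(u,u')$ is $J$ evaluated on the last $L$ steps of $u$ and the first $L$ steps of $u'$. By Lemma 3, for all $m$ and $n$,
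$$Q[(J-J_L)^2]\le\sum_{\max(i,j)>L}Q(B_{ij})\le CL^{-1/8}\le C\eta^2.\tag{6}$$

So the interaction takes place near the junction. We next show that slow functions are almost uncorrelated with the steps near either end of a walk. Write $\operatorname{Cov}_n(F,g)=E_n[Fg]-E_n[F]\,E_n[g]$.

**Lemma 5.** *Let $F$ be $\kappa$-slow on $\Omega_n$. Let $g:\Omega_n\to[0,1]$ depend only on the first $L$ steps, or only on the last $L$ steps. Then $|\operatorname{Cov}_n(F,g)|\le C\eta$.*

*Proof.* For $n<L$ this follows from $|F-1|\le\kappa L$. Let $n\ge L$, and consider first the case of the first $L$ steps.

For any real function $g$ on $\Omega_L$, put $\|g\|=E_L[g^2]^{1/2}$, and regard $g$ as a function of the first $L$ steps of longer walks. By (2), $E_n|g|\le2\|g\|$. Define
$$\alpha=\sup\bigl\{|\operatorname{Cov}_n(F,g)|:\ n\ge L,\ F\text{ is $\kappa$-slow on }\Omega_n,\ \|g\|\le1\bigr\}.$$
Then $\alpha\le4$, so it suffices to prove that $\alpha\le\alpha/2+C\eta$.

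Take $n,F,g$ as in the supremum, and let $g_0=g-E_n[g]$. Then
$$E_n[g_0]=0,\qquad\|g_0\|\le3,\qquad E_n|g_0|\le4,\qquad\operatorname{Cov}_n(F,g)=E_n[Fg_0].$$
If $n<2L$, then $|E_n[Fg_0]|=|E_n[(F-1)g_0]|\le8\kappa L$.

Otherwise write $n=L+m$ with $m\ge L$. Cut the walk as $uu'$ with $u\in\Omega_L$, and put $G=F_2-E_m[F_2]$. With $Q=Q_{L,m}$ and $Z=Z_{L,m}$,
$$
\begin{aligned}
E_n[Fg_0]&=E_n[g_0(u)\,G(u')]+O(\eta)\\
&=-Z^{-1}Q[g_0\,G\,J]+O(\eta)\\
&=-Z^{-1}Q[g_0\,G\,J_L]+O(\eta).
\end{aligned}
$$
The first line uses $|F_1-1|\le\kappa L$ and $E_n[g_0]=0$. The second uses (1) and $Q[g_0G]=E_L[g_0]\,E_m[G]=0$. The third uses $|G|\le2$, Cauchy–Schwarz and (6).

Averaging over $u$ produces a covariance of the kind we started with:
$$Q[g_0\,G\,J_L]=\operatorname{Cov}_m(F_2,h),\qquad h(z)=\sum_{u\in\Omega_L}P_L(u)\,g_0(u)\,J(u,z)\quad(z\in\Omega_L).$$
By Cauchy–Schwarz, $\|h\|^2\le\|g_0\|^2\,Q_{L,L}[J^2]\le9\varepsilon$. Hence
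$$\alpha\le3(1+\varepsilon)\sqrt\varepsilon\;\alpha+C\eta\le\alpha/2+C\eta .$$

For functions of the last $L$ steps, cut off the last $L$ steps instead, and average over the second argument of $J$. The proof is otherwise identical, since (1), (2) and (6) hold for all $m$ and $n$. No invariance under time reversal is needed. ∎

**Proposition 6.** *For all $m,n\ge0$ and every $\kappa$-slow function $F=F_1F_2$ on $\Omega_m\times\Omega_n$,*
$$\bigl|E_{m+n}[F]-E_m[F_1]\,E_n[F_2]\bigr|\le C\kappa^{1/17}.$$

*Proof.* We have $Q[F]=E_m[F_1]\,E_n[F_2]$. By (1) and (6),
$$E_{m+n}[F]-Q[F]=-Z^{-1}Q\bigl[(F-Q[F])\,J_L\bigr]+O(\eta).$$
Now write
$$F-Q[F]=(F_1-E_m[F_1])\,F_2+E_m[F_1]\,(F_2-E_n[F_2]).$$
For the first term, fix $u'$ and apply Lemma 5 to $F_1$ and $J_L(\cdot,u')$. For the second, fix $u$ and apply it to $F_2$ and $J_L(u,\cdot)$. Both terms contribute $O(\eta)$. The choice $L=\lceil\kappa^{-16/17}\rceil$ gives $\eta\le3\kappa^{1/17}$. ∎

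## 5. Proof of the theorem

In this section, constants may depend on $d$, $\lambda$ and the fixed Fourier variables.

**Step 1: the diffusion constant.** For $0<\theta\le1$, the function $e^{\mathrm i\theta Y_1}$ is $\theta$-slow. By Proposition 6, its expectations under $P_{2^{j+1}}$ and $Q_{2^j,2^j}$ differ by at most $C\theta^{1/17}$. Under these two laws $Y_1$ is symmetric, with variances $v_{j+1}$ and $2v_j$. Both fourth moments are at most $Cv_j^2$, by Lemma 1 and (3). Taylor's formula gives
$$|v_{j+1}-2v_j|\,\theta^2\le C\bigl(v_j^2\theta^4+\theta^{1/17}\bigr).$$
For $j\ge4$, take $\theta=1/(j\sqrt{v_j})\le1$. Then
$$\Bigl|\frac{v_{j+1}}{2v_j}-1\Bigr|\le C\bigl(j^{-2}+j^2v_j^{-1/34}\bigr).$$
The right side is summable because $v_j\ge1.9^j/10$. Therefore
$$K:=\lim_{j\to\infty}\frac{v_j}{b\,2^j}$$
exists in $(0,\infty)$.

Let $x=w(2^j)$ under $P_{2^j}$, so that $Y_1=x_1+\dots+x_b$. By symmetry, $x$ has covariance matrix $(v_j/b)I$. In the expansion of $Y_1^4$, terms containing an odd power have mean zero and the others are nonnegative. So $E_{2^j}[x_1^4]\le E_{2^j}[Y_1^4]\le10v_j^2$. As $\ell\to\infty$ along powers of two, we thus have
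$$E_\ell[(k\cdot w(\ell))^2]=(K+o(1))\,\ell\,|k|^2,\qquad E_\ell|w(\ell)|^4\le C\ell^2.\tag{7}$$

**Step 2: tightness.** For integers $0\le s<t\le n$, cut $[s,t]$ into intervals whose lengths are distinct powers of two. By (2), the steps in an interval of length $\ell$ have law at most $(1+\varepsilon)^2P_\ell$. Minkowski's inequality and (7) give
$$E_n|w(t)-w(s)|^4\le C\Bigl(\sum_{j\ge0:\ 2^j\le t-s}2^{j/2}\Bigr)^4\le C(t-s)^2.\tag{8}$$
Interpolate $w$ linearly. Since steps have length one, (8) extends to real $s,t$ with a larger constant. Hence $\tilde X_n(t)=w(nt)/\sqrt{Kn}$ satisfies
$$\tilde X_n(0)=0,\qquad E_n|\tilde X_n(t)-\tilde X_n(s)|^4\le C|t-s|^2 .$$
Kolmogorov's criterion [1, Theorem 12.3] states that continuous processes with these two properties form a tight family in $C([0,1],\mathbb R^d)$.

**Step 3: finite-dimensional distributions.** Fix $k\in\mathbb R^d$ and write $\chi_m=E_m[e^{\mathrm ik\cdot w(m)/\sqrt n}]$. We claim that
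$$\chi_m\to e^{-Kt|k|^2/2}\qquad\text{if } n\to\infty,\ m\le n,\ m/n\to t.\tag{9}$$
Choose a power of two $\ell$ with $n^{0.99}\le\ell<2n^{0.99}$. Write $m=a\ell+r$ with $0\le r<\ell$, so that $a\le n^{0.01}$. Applying Proposition 6 $a$ times, with $\kappa=O(n^{-1/2})$, gives
$$\chi_m=\chi_\ell^{\,a}\,\chi_r+O\bigl(n^{1/100-1/34}\bigr).$$
By (8), $|\chi_r-1|\le C\sqrt{\ell/n}\to0$. By (7),
$$\chi_\ell=1-\bigl(K|k|^2/2+o(1)\bigr)\,\ell/n .$$
Since $a\ell/n\to t$, claim (9) follows.

Now fix $0=\tau_0<\dots<\tau_p=1$ and $k_1,\dots,k_p\in\mathbb R^d$. The function
$$F=\exp\Bigl(\mathrm i\sum_{l=1}^pk_l\cdot\bigl(X_n(\tau_l)-X_n(\tau_{l-1})\bigr)\Bigr)$$
is $O(n^{-1/2})$-slow. Cut the walk at the times $\lfloor n\tau_l\rfloor$ using Proposition 6, and apply (9) to each piece. This gives
$$E_n[F]\to\prod_{l=1}^pe^{-(\tau_l-\tau_{l-1})|k_l|^2/2}.$$
By Lévy's continuity theorem, the finite-dimensional distributions of $X_n$ converge to those of standard Brownian motion.

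**Step 4: conclusion.** We have $\sup_t|X_n(t)-\tilde X_n(t)|\le(Kn)^{-1/2}$. Steps 2 and 3 therefore show that $\tilde X_n$ converges to Brownian motion in $C([0,1],\mathbb R^d)$, and hence that $X_n$ does so in the $J_1$ topology. By (8), the variables $|X_n(1)|^2$ are uniformly integrable, so $E_n|w(n)|^2/(dn)\to K$. ∎

## 6. Two by-products

Neither statement below is needed for the theorem.

### The prudent bubble condition

The Gaussian endpoint limit [12, Theorem 2.2] is (9) with $m=n$. The bubble condition [12, Theorem 2.1] follows from Section 3 alone. Define
$$\mu=\lim_{n\to\infty} c_n^{1/n},\qquad \mathcal G(x)=\sum_{n\ge0}\mu^{-n}c_n\,P_n(w(n)=x),$$
$$\mathsf B=\sup_{y\in\mathbb Z^d}\frac1d\sum_{a=1}^d\ \sum_{r\in\mathbb Z\setminus\{0\}}(\mathcal G*\mathcal G)(y+re_a).$$

**Corollary 7.** *Under the hypotheses of the theorem, $\mu^n\le c_n\le(1+\varepsilon)\mu^n$ and $\mathsf B\le C/d$.*

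*Proof.* By (1) and Proposition 4, $(1+\varepsilon)^{-r}c_n^r\le c_{rn}\le c_n^r$. Taking $r$th roots and letting $r\to\infty$ gives the first claim.

It remains to show that $\sum_{m,n\ge0}\beta_{m,n}\le C/d$ uniformly in $y$, where
$$\beta_{m,n}=\frac1d\sum_{a=1}^dQ_{m,n}\bigl(w(m+n)\in(y+\mathbb Ze_a)\setminus\{y\}\bigr).$$
The $d$ events are disjoint, so $\beta_{m,n}\le1/d$. This handles the terms with $m+n<20$.

For $m+n\ge20$, we bound in two ways the probability of ending on a given axis-parallel line. By symmetry, we may take its direction to be $e_d$. Projecting by $\Pi$ and using Lemma 2 gives the bound
$$\|p_m\|_2\|p_n\|_2\le C\bigl((m+1)(n+1)\bigr)^{-9/8}.$$

The second bound is $Cd^{-10}$. By (2), at the cost of a factor 2 we may make twenty of the steps uniform and independent of all the others. It thus suffices to consider a 20-step simple random walk. By Cauchy–Schwarz applied to its two halves, its probability of ending on a line parallel to $e_d$ is largest for the line through the origin. To end there, it must use each of the other axes either not at all or at least twice, so it uses at most ten of them. The probability is therefore at most $d^{10}\,22^{20}/(2d)^{20}=Cd^{-10}$.

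Combining the two bounds with weights $9/10$ and $1/10$ gives
$$\beta_{m,n}\le Cd^{-1}\bigl((m+1)(n+1)\bigr)^{-81/80},$$
and the sum over $m,n$ is at most $C/d$. ∎

### Self-avoiding walk

Replace "step $t$ sees time $s$" by "$w(t)=w(s)$", and take $b=\lfloor d/5\rfloor$ with $d\ge5$. The event in Lemma 3 becomes $x=-\xi$, and it satisfies the same two bounds. Nothing else in Sections 2–5 changes. The argument therefore also proves, without the lace expansion, the known Brownian limit for weakly self-avoiding walk with small $\lambda$ in $d\ge5$, and for strictly self-avoiding walk in high dimensions.
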